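\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Powered numbers at the critical exponent]
{Waring's problem and the $abc$ equation for powered numbers at the critical exponent}
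\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A positive integer $x$ is $\kappa$-powered, in the sense of Mazur, if its radical is at most $x^{1/\kappa}$. For every real $\kappa>1$ we prove that these numbers form an asymptotic basis of order exactly $\lceil\kappa\rceil$. In particular, this decides the case left open by Br\"udern and Robert in the binary problem. We also show that $x_1+x_2=x_3$ has infinitely many coprime solutions with $\rad(x_i)\leq x_i^{\theta_i}$, for any positive exponents with $\theta_1+\theta_2+\theta_3=1$. Both results rest on a variant of Furstenberg's density theorem for the modular inverses of $S$-units of prescribed size.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the additive theory of the powered numbers introduced by Mazur \cite{mazur}. Write $\rad(x)=\prod_{p\mid x}p$ for the radical of $x\in\NN$. Given a real number $\kappa>1$, one says that $x$ is {\em $\kappa$-powered} if
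$$
\rad(x)\leq x^{1/\kappa}.
$$
For an integer $k\geq 2$, every $k$th power is $k$-powered, as is every $k$-full number. The powered numbers are not much more numerous than the powers. Indeed, for any $\theta,\ve>0$ we have
\begin{equation}\label{eq:count}
\#\{x\leq X:\rad(x)\leq X^\theta\}
\leq X^{\theta+\ve}\sum_{x=1}^\infty\frac{1}{x^\ve\rad(x)}
\ll_\ve X^{\theta+\ve},
\end{equation}
since the series has a convergent Euler product. (Much finer information can be found in \cite{BR1}.) Mazur proposed that one should study the equations obtained from classical Diophantine problems on replacing perfect powers by powered numbers. We shall do so for two such equations, concentrating on the critical case in which there are only just enough powered numbers for solutions to be expected.

We begin with Waring's problem. Let $G^*(\kappa)$ be the least $s$ such that every sufficiently large integer is a sum of at most $s$ numbers that are $\kappa$-powered. It follows from \eqref{eq:count} that $G^*(\kappa)\geq\kappa$. Br\"udern and Robert \cite{BR2} raised the problem of determining the exponents for which two summands suffice. They proved that every integer $N\geq 4$ can be written as $N=x_1+x_2$, with
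\begin{equation}\label{eq:BR}
\rad(x_i)\leq 2\sqrt[4]{27}\,\sqrt{x_i}\qquad (i=1,2).
\end{equation}
Thus $G^*(\kappa)=2$ for $1<\kappa<2$, while $G^*(\kappa)\geq 3$ for $\kappa>2$. Because of the constant in \eqref{eq:BR}, the case $\kappa=2$ is left undecided. Here one has $G^*(2)\leq 3$, by Heath-Brown's theorem \cite{HB} on sums of three square-full numbers. For larger $\kappa$, the only upper bounds known to us are those inherited from $k$th powers or $k$-full numbers. For example, Chow and Dietmann \cite{CD} have shown that $G(k)\ll k$ in the classical Waring problem, and Davidson \cite{davidson} has obtained $G(k)<6.258k$ for large $k$. Our first result determines $G^*(\kappa)$ completely.

\begin{thm}\label{t:order}
We have $G^*(\kappa)=\lceil\kappa\rceil$ for every real $\kappa>1$.
\end{thm}

In particular, every large integer is a sum of two $2$-powered numbers. By contrast, the sums of two square-full numbers have density zero \cite{BB}. Theorem \ref{t:order} is a consequence of the following result, in which the exponents may differ and the radicals are slightly smaller than required. We write
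$$
\cL(X)=\log\log\log X.
$$

\begin{thm}\label{t:waring}
Let $s\geq 2$ and let $\theta_1,\dots,\theta_s>0$ satisfy $\theta_1+\dots+\theta_s=1$. Then there exists $\delta>0$ such that every sufficiently large integer $N$ has a representation $N=x_1+\dots+x_s$ in positive integers, with
$$
x_i\gg N\quad\text{and}\quad
\rad(x_i)\leq \frac{x_i^{\theta_i}}{\cL(N)^{\delta}}
\qquad(1\leq i\leq s).
$$
\end{thm}

Here and in the next theorem, all constants may depend on the exponents $\theta_i$. If $\theta_1+\dots+\theta_s<1$, then \eqref{eq:count} shows that the integers so represented have density zero. Theorem \ref{t:order} follows on taking $s=\lceil\kappa\rceil$ and $\theta_i=1/s$. We do not expect the factor $\cL(N)^\delta$ to be optimal. It cannot be replaced by $\exp(\sqrt{\log N})$, however, as one sees by counting representations with the aid of de Bruijn's estimate \cite{dB} for $\sum_{x\leq X}1/\rad(x)$.

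\medskip

Our second equation is the one that occurs in the $abc$ conjecture. Given $\theta_1,\theta_2,\theta_3\in(0,1]$, Mazur \cite{mazur} asked about the coprime positive integers for which
\begin{equation}\label{eq:abc}
x_1+x_2=x_3,\qquad \rad(x_i)\leq x_i^{\theta_i}\quad(1\leq i\leq 3).
\end{equation}
When $\theta_1+\theta_2+\theta_3<1$, the $abc$ conjecture predicts that there are only finitely many solutions. Kane \cite{kane} has studied the range $\theta_1+\theta_2+\theta_3>1$, in which solutions are plentiful. On the boundary between these ranges, Nitaj \cite{nitaj} has found infinitely many coprime solutions in cube-full numbers, which covers the point $(\frac13,\frac13,\frac13)$. The well-known triples of Stewart and Tijdeman \cite{ST} have two members composed of very small primes, and so they correspond to the degenerate case in which two exponents vanish. We are able to treat every point of the boundary with positive coordinates.

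\begin{thm}\label{t:abc}
Let $\theta_1,\theta_2,\theta_3>0$ satisfy $\theta_1+\theta_2+\theta_3=1$. Then there exists $\delta>0$ such that, for every sufficiently large $B$, there are coprime positive integers with $x_1+x_2=x_3$ and
$$
B\ll x_i\leq B,\qquad
\rad(x_i)\leq\frac{x_i^{\theta_i}}{\cL(B)^\delta}
\qquad(1\leq i\leq 3).
$$
In particular, \eqref{eq:abc} has infinitely many coprime solutions.
\end{thm}

Thus the $abc$ conjecture is best possible however the radical is shared among the three terms.

\medskip

The difficulty in these problems is already visible when $s=2$ and $\theta_1=\theta_2=\frac12$ in Theorem \ref{t:waring}. Suppose that $q$ and $v$ are coprime integers, composed of primes from a fixed finite set, and that we seek a representation $N=bv+b'q$ with $b,b'\in\NN$. There is always one if $qv<N$, and this leads to a bound of the shape \eqref{eq:BR}. To remove the constant we must take $q$ and $v$ of size $Q\sqrt N$, with $Q$ large. A given pair $(q,v)$ then serves for only a proportion $Q^{-2}$ of the integers $N$. We therefore need to choose $v$, in terms of $N$, in such a way that the fractional part of $N\bar v/q$ is small. Here $\bar v$ is the inverse of $v$ modulo $q$.

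This is reminiscent of Furstenberg's theorem \cite{furst} on orbits under multiplication by $2$ and $3$. Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} have proved an effective form of that theorem for rational points, and Gayfulin and Moshchevitin \cite{GM} have given another treatment. We shall follow the strategy of \cite{BLMV}. One first uses two nearby points to produce a large set, and then passes from a large set to a dense one by an argument going back to Host \cite{host}. The multipliers in these works are not confined to a narrow range, whereas we cannot allow $v$ to stray far from $Q\sqrt{N}$. We shall keep its size fixed, up to a constant factor, by magnifying differences $p$-adically rather than in the real topology.

Theorem \ref{t:abc} also needs a polynomial identity. When $\theta_1=\theta_2=\theta_3=\frac13$, for example, we can use
$$
x^4(3x+5y)+y^4(5x+3y)=(x+y)^3(3x^2-4xy+3y^2).
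$$
Let $x+y=n$ be a power of a fixed prime. Then $x$ has about $n$ values at its disposal, which is just enough to make each of $x$, $y$ and $3x^2-4xy+3y^2$ divisible by a number of size $n^{1/3}$ with bounded radical. All three terms then have size $n^5$ and radical $O(n^{5/3})$, and it remains once more to remove the constant.

The result on modular inverses is established in \S\ref{s:inverses}, where it is recorded as Theorem \ref{t:dense}. In \S\ref{s:waring} we combine it with a digit expansion to prove Theorem \ref{t:waring}. In \S\ref{s:abc} we construct the identities needed for general exponents and prove Theorem \ref{t:abc}.

\section{Modular inverses of $S$-units}\label{s:inverses}

Fix $\tau\in(0,1]$. All constants in this section may depend on $\tau$, including those implicit in the words ``sufficiently large''. Let $\cP$ be the set of the first $\nu=\lceil 5/\tau\rceil$ odd primes. By the Chinese remainder theorem and Dirichlet's theorem, we may fix an odd prime $g$ which is a primitive root modulo $p^2$ for every $p\in\cP$. It is then a primitive root modulo every power of every $p\in\cP$. We put
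$$
S=\cP\cup\{2,g\},\qquad \Sigma=\{2^ig^j: i,j\in\ZZ_{\geq 0}\}.
$$
By an {\em $S$-number} we mean a positive integer all of whose prime factors lie in $S$. A subset of $\RR/\ZZ$ will be called {\em $\lambda$-dense} if it meets every closed interval of length $\lambda$. As usual, $\|\cdot\|$ is the distance to the nearest integer and $e(z)=e^{2\pi iz}$.

Let $q$ be a large integer with no prime factor in $S$, and let $a$ be coprime to $q$. For an $S$-number $v$ we write
$$
\xi(v)=\frac{a\bar v}{q}\in\RR/\ZZ.
$$
Note that
\begin{equation}\label{eq:divide}
r\xi(v)=\xi(v/r)\qquad\text{whenever $r\mid v$.}
\end{equation}
Our aim is to show that the points $\xi(v)$ are dense as $v$ runs over the $S$-numbers of a prescribed size.

\subsection{Multipliers in residue classes}

We shall use a theorem of Tijdeman \cite{tijdeman} on the gaps between integers composed of given primes. It provides constants $\omega>0$ and $T_0$, depending only on $g$, such that
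\begin{equation}\label{eq:tijdeman}
\Sigma\cap\left[T,\,T+T(\log T)^{-\omega}\right]\neq\emptyset
\qquad\text{for all $T\geq T_0$.}
\end{equation}
This allows us to prescribe both the size and the residue class of an element of $\Sigma$.

\begin{lem}\label{lem:class}
There is a constant $C\geq 1$ with the following property. Let $K>1$ be a power of a prime $p\in\cP$, let $c$ be coprime to $p$ and let $R\geq\exp(K^C)$. Then there exists $r\in\Sigma\cap[R,2R]$ such that $r\equiv c\bmod K$.
\end{lem}

\begin{proof}
Choose $0\leq j<\varphi(K)$ with $g^j\equiv c\bmod K$, and put $T=(R/g^j)^{1/\varphi(K)}$. Then $\log T\geq K^{C-1}-\log g$. Since $K\geq 3$, we can take $C$ large enough that $T\geq T_0$ and $(\log T)^{-\omega}\leq 1/(2K)$, for every $K$. By \eqref{eq:tijdeman} there exists $z\in\Sigma$ with $T\leq z\leq T(1+1/(2K))$. The number $r=g^jz^{\varphi(K)}$ is congruent to $c$ modulo $K$ and satisfies $R\leq r\leq e^{1/2}R$.
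\end{proof}

We fix this value of $C$ for the rest of the section, and we set
$$
K_0=(\log\log q)^{1/(2C)}.
$$

\subsection{A set with many differences}

The next step is to find $S$-numbers $w$, all of roughly the same size, such that the differences of the points $\xi(w)$ approximate every reduced fraction with a certain denominator $K$.

\begin{lem}\label{lem:differences}
Let $q$ be sufficiently large and let $U\geq q^\tau$. Then there exist a prime $p\in\cP$, a power $K$ of $p$ with $K_0/p<K\leq K_0$, and a set $\cW\subset[U,8U]$ of $S$-numbers, such that the following hold:
\begin{enumerate}
\item[(i)] every $w\in\cW$ is divisible by $Kr'$, for every $r'\in\Sigma$ with $r'\leq K$;
\item[(ii)] for every $c$ coprime to $p$ there exist $w,w'\in\cW$ with
$$
\left\|\xi(w)-\xi(w')-\frac cK\right\|\leq\frac1K.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Put
$$
E=\exp(K_0^C),\qquad M=\lceil 2EK_0\rceil,\qquad Z=g^M.
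$$
Since $K_0^C=\sqrt{\log\log q}$, we have $M=o(\log q)$ and hence $Z=q^{o(1)}$. Let $v_1$ be the least common multiple of the elements of $\Sigma$ not exceeding $q^{2/\nu}$. Then
$$
v_1\leq q^{4/\nu}\leq q^{4\tau/5}\leq \frac{2EU}{Z}
$$
for large $q$. On multiplying $v_1$ by a suitable power of $2$, we obtain a multiple $v_0\in\Sigma$ of $v_1$ such that
\begin{equation}\label{eq:v0}
U\leq\frac{v_0Z}{2E}\leq 2U.
\end{equation}

For each $0\leq j\leq M$ there is a number of the form $2^ig^j$ in $[Z,2Z)$, with $i\geq 0$. These $M+1$ numbers $z$ are distinct modulo $q$, since $Z<q$, and so the corresponding points $\xi(v_0z)$ are distinct. Two of them lie within $1/M$ of one another. Thus there exist $z,z'\in\Sigma\cap[Z,2Z)$ and $d\in\ZZ$ such that
\begin{equation}\label{eq:d}
a\,\overline{v_0z}-a\,\overline{v_0z'}\equiv d\bmod q,
\qquad 0<|d|\leq \frac qM.
\end{equation}
As $\cP$ has $\nu$ elements and $0<|d|\leq q$, we can choose $p\in\cP$ so that
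$$
d=p^fd',\qquad p\nmid d',\qquad p^f\leq q^{1/\nu}.
$$
Let $K$ be the largest power of $p$ not exceeding $K_0$, and put $R=p^fKE$. For $r\in\Sigma\cap[R,2R]$ we define
$$
w_r=\frac{v_0z\,p^fK}{r},\qquad w_r'=\frac{v_0z'p^fK}{r},
$$
and we let $\cW$ consist of all these numbers. They lie between $v_0Z/(2E)$ and $2v_0Z/E$, so that $\cW\subset[U,8U]$ by \eqref{eq:v0}. If $r'\in\Sigma$ and $r'\leq K$, then
$$
rr'\leq 2q^{1/\nu}K_0^2E\leq q^{2/\nu},
$$
whence $rr'\mid v_0$. This shows that the elements of $\cW$ are $S$-numbers and that (i) holds.

Turning to (ii), it follows from \eqref{eq:d} that $\xi(w_r)-\xi(w_r')=rd'\bar K/q$. Let $q^*$ be the inverse of $q$ modulo $K$. The reciprocity relation
$$
\frac{\bar K}{q}+\frac{q^*}{K}\equiv\frac1{Kq}\bmod 1
$$
gives
$$
\xi(w_r)-\xi(w_r')\equiv-\frac{rd'q^*}{K}+\frac{rd'}{Kq}\bmod 1.
$$
The last term satisfies
$$
\frac{r|d'|}{Kq}\leq\frac{2E|d|}{q}\leq\frac{2E}{M}\leq\frac1K.
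$$
Finally, we have $R\geq E\geq\exp(K^C)$, and $d'q^*$ is coprime to $p$. Hence Lemma \ref{lem:class} provides $r\in\Sigma\cap[R,2R]$ with $-rd'q^*\equiv c\bmod K$. This establishes (ii).
\end{proof}

\subsection{From many differences to density}

We shall show that any set with the property in Lemma \ref{lem:differences}(ii) has a dense dilate. We begin with sets of fractions having a common prime power denominator.

\begin{lem}\label{lem:dilate}
Let $J>1$ be a power of a prime $p$ and let $\cB\subset\ZZ/J\ZZ$ be non-empty. Then there exists $c$ coprime to $p$ such that $\{cb/J:b\in\cB\}$ is $\lambda$-dense, with $\lambda\ll(\#\cB)^{-1/3}$. The implied constant is absolute.
\end{lem}

\begin{proof}
Put
$$
F(m)=\frac1{\#\cB}\sum_{b\in\cB}e\left(\frac{mb}{J}\right).
$$
For any $H\in\NN$, the Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{montgomery} shows that the discrepancy $\Delta(c)$ of the points $cb/J$ satisfies
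$$
\Delta(c)\ll\frac1H+\sum_{h=1}^H\frac{|F(hc)|}{h}.
$$
By orthogonality we have
$$
\frac1J\sum_{c\bmod J}|F(hc)|^2
=\frac{\#\{(b,b')\in\cB^2:h(b-b')\equiv0\bmod J\}}{(\#\cB)^2}
\leq\frac{h}{\#\cB}.
$$
At least half of the classes modulo $J$ are coprime to $p$. It therefore follows from Cauchy's inequality that the mean of $\Delta(c)$ over these classes is
$$
\ll\frac1H+\left(\frac{H}{\#\cB}\right)^{1/2}.
$$
We take $H=\lceil(\#\cB)^{1/3}\rceil$ and note that any interval of length exceeding $\Delta(c)$ contains one of the points.
\end{proof}

\begin{lem}\label{lem:dense}
Let $K$ be a sufficiently large power of a prime $p\in\cP$, and let $K^{9/10}\leq R\leq K^{19/20}$. Let $Y\subset\RR/\ZZ$. Assume that for every $c$ coprime to $p$ there exist $y,y'\in Y$ with $\|y-y'-c/K\|\leq 1/K$. Then there exist a divisor $W$ of $K$ and an element $r'\in\Sigma$, such that $r=Wr'$ lies in $[R,2R]$ and $rY$ is $(\log K)^{-1/(13C)}$-dense.
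\end{lem}

\begin{proof}
For each $y\in Y$ choose $m(y)\in\ZZ/K\ZZ$ with
\begin{equation}\label{eq:round}
\left\|y-\frac{m(y)}K\right\|\leq\frac1{2K},
\end{equation}
and put $\cA=\{m(y):y\in Y\}$. By hypothesis, every reduced class modulo $K$ differs by at most $2$ from an element of $\cA-\cA$. Thus $5(\#\cA)^2\geq\varphi(K)\geq 2K/3$, and so
$$
\#\cA\geq \tfrac13K^{1/2}.
$$

Let $J$ be the largest power of $p$ for which $\exp(J^C)\leq K^{1/10}$. Then $J\asymp(\log K)^{1/C}$, and in particular $J>1$. Let $I$ be the largest integer with $J^I\leq K^{4/5}$, and consider the sets
$$
\cA_i=J^i\cA\subset\ZZ/K\ZZ\qquad(0\leq i\leq I).
$$
We have $\#\cA_I\leq K/J^I\leq K^{1/5}J$. For large $K$ it follows that
$$
\frac{\#\cA_0}{\#\cA_I}\geq\frac{K^{3/10}}{3J}\geq K^{1/5}\geq J^{I/4}.
$$
Hence there is an index $0\leq i<I$ with $\#\cA_i\geq J^{1/4}\#\cA_{i+1}$. Multiplication by $J$ maps $\cA_i$ onto $\cA_{i+1}$, and so one of its fibres has at least $J^{1/4}$ elements. In other words, there exist $m_0\in\ZZ$ and $\cB\subset\ZZ/J\ZZ$ such that
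\begin{equation}\label{eq:fibre}
\#\cB\geq J^{1/4},\qquad m_0+\frac{bK}{J}\in\cA_i\quad\text{for all $b\in\cB$.}
\end{equation}

Let $c$ be the integer that Lemma \ref{lem:dilate} associates to $\cB$, and put $W=J^i$. Since $R/W\geq K^{1/10}\geq\exp(J^C)$, Lemma \ref{lem:class} provides $r'\in\Sigma$ with
$$
R\leq Wr'\leq 2R,\qquad r'\equiv c\bmod J.
$$
Put $r=Wr'$. By \eqref{eq:round} and \eqref{eq:fibre}, for each $b\in\cB$ there exists $y\in Y$ such that
$$
\left\|ry-\frac{r'm_0}{K}-\frac{cb}{J}\right\|\leq\frac{r}{2K}\leq K^{-1/20}.
$$
The translation by $r'm_0/K$ does not depend on $b$. Thus $rY$ is $\lambda$-dense with
$$
\lambda\ll J^{-1/12}+K^{-1/20}\ll(\log K)^{-1/(12C)},
$$
which suffices when $K$ is large.
\end{proof}

\subsection{The density theorem}

Lemmas \ref{lem:differences} and \ref{lem:dense} combine to give the main result of this section.

\begin{thm}\label{t:dense}
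For each $\tau\in(0,1]$ there exist a finite set of primes $S$, with $2\in S$, and a constant $\eta>0$, such that the following holds. Let $q$ be a sufficiently large integer with no prime factor in $S$, let $\gcd(a,q)=1$ and let $V\geq q^\tau$. Then the set
$$
\left\{\frac{a\bar v}{q}:\text{$v$ is an $S$-number},\ V\leq v\leq 16V\right\}
$$
is $\cL(q)^{-\eta}$-dense in $\RR/\ZZ$.
\end{thm}

\begin{proof}
Put $R=K_0^{9/10}$ and apply Lemma \ref{lem:differences} with $U=2RV$, to obtain $p$, $K$ and $\cW$. Since $K\leq K_0<pK$, we have $K^{9/10}\leq R\leq K^{19/20}$ for large $q$. By part (ii) of that lemma we may apply Lemma \ref{lem:dense} to $Y=\{\xi(w):w\in\cW\}$. Let $r=Wr'$ be the resulting multiplier. We have $W\mid K$ and $r'\leq 2R\leq K$, so that $r$ divides every $w\in\cW$, by part (i). The $S$-numbers $v=w/r$ satisfy
$$
V=\frac{U}{2R}\leq v\leq\frac{8U}{R}=16V,
$$
and \eqref{eq:divide} shows that the points $\xi(v)$ make up the set $rY$. Since $\log K\gg\cL(q)$, the theorem follows with $\eta=1/(14C)$.
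\end{proof}

We shall apply the theorem in the following form. Its point is that $X$ may be smaller than $Vq$ by an unbounded factor.

\begin{cor}\label{cor:ap}
Let $\tau$, $S$ and $\eta$ be as in Theorem \ref{t:dense}. Let $q\in\NN$ have no prime factor in $S$, let $a\in\ZZ$, and assume that $q_0=q/\gcd(a,q)$ is sufficiently large. Suppose that
\begin{equation}\label{eq:hyp}
V\geq q^\tau\quad\text{and}\quad X\geq 32Vq\,\cL(q_0)^{-\eta}.
\end{equation}
Then there is an integer $x\equiv a\bmod q$ such that
$$
\frac X{32}\leq x\leq X\quad\text{and}\quad\rad(x)\ll\frac XV.
$$
\end{cor}

\begin{proof}
We apply Theorem \ref{t:dense} to the fraction $a/q$ written in lowest terms, which has denominator $q_0$. By \eqref{eq:hyp}, the interval $[X/(32Vq),X/(16Vq)]$ has length at least $\cL(q_0)^{-\eta}$. Hence there exist an $S$-number $v\in[V,16V]$ and an integer $b\equiv a\bar v\bmod q$ such that
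$$
\frac{X}{32V}\leq b\leq\frac{X}{16V}.
$$
We take $x=bv$ and note that $\rad(x)\leq b\prod_{p\in S}p$.
\end{proof}

\section{Waring's problem: proof of Theorem \ref{t:waring}}\label{s:waring}

We shall choose the summands one at a time, in such a way that the successive remainders are divisible by higher and higher powers of a prime $\ell$. Corollary \ref{cor:ap} is needed only for the first summand. The saving made there will be shared among all the summands through our choice of moduli.

Let $S$ and $\eta$ be given by Theorem \ref{t:dense} with $\tau=1-\theta_1$. Let $N$ be large and put
$$
Q=\cL(N)^{\eta/(2s)}.
$$
Fix a set of $\lceil2/\theta_1\rceil$ primes outside $S$. It contains a prime $\ell$ such that the largest power of $\ell$ dividing $N$ is at most $N^{\theta_1/2}$. Note that $\ell$ is odd and $\ell\ll1$. For $1\leq i\leq s-1$, let $U_i$ be the least power of $\ell$ with
$$
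U_i\geq Q^{s-i}N^{\theta_1+\dots+\theta_i}.
$$
Then
\begin{equation}\label{eq:ratios}
U_1\asymp Q^{s-1}N^{\theta_1},\qquad
\frac{U_i}{U_{i-1}}\asymp\frac{N^{\theta_i}}{Q}\quad(2\leq i\leq s-1),\qquad
\frac{N}{U_{s-1}}\asymp\frac{N^{\theta_s}}{Q}.
\end{equation}
In particular, $U_{i-1}\mid U_i$ for large $N$, and each $U_i$ is $o(N)$.

To find $x_1$ we apply Corollary \ref{cor:ap} with
$$
q=U_1,\qquad a=N,\qquad V=QN^{1-\theta_1},\qquad X=N/s.
$$
Our choice of $\ell$ ensures that $N^{\theta_1/2}\leq q_0\leq q\leq N$. Hence $\cL(q_0)\asymp\cL(N)$ and $V\geq q^\tau$. Moreover
$$
Vq\asymp Q^sN=\cL(N)^{\eta/2}N,
$$
so that \eqref{eq:hyp} holds for large $N$. We obtain an integer $x_1$ such that
\begin{equation}\label{eq:x1}
x_1\equiv N\bmod U_1,\qquad
\frac{N}{32s}\leq x_1\leq\frac Ns,\qquad
\rad(x_1)\ll\frac{N^{\theta_1}}{Q}.
\end{equation}

Now let $2\leq i\leq s-1$, and suppose that $x_1,\dots,x_{i-1}$ have been chosen with
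$$
N-x_1-\dots-x_{i-1}=U_{i-1}N_i
$$
for some $N_i\in\ZZ$. Put $u_i=U_i/U_{i-1}$ and let $v_i$ be the power of $2$ for which
$$
\frac{N}{4sU_i}<v_i\leq\frac{N}{2sU_i}.
$$
As $u_i$ is odd, there is an integer $b_i\in(u_i,2u_i]$ with $b_iv_i\equiv N_i\bmod u_i$. We take $x_i=U_{i-1}v_ib_i$. Then $U_i$ divides $N-x_1-\dots-x_i$, which allows the construction to continue. Furthermore, \eqref{eq:ratios} yields
\begin{equation}\label{eq:xi}
\frac N{4s}<x_i\leq\frac Ns,\qquad
\rad(x_i)\leq 2\ell b_i\ll\frac{N^{\theta_i}}{Q}.
\end{equation}

Finally, we put $x_s=N-x_1-\dots-x_{s-1}$. This is a multiple of $U_{s-1}$, whence
\begin{equation}\label{eq:xs}
\frac Ns\leq x_s\leq N,\qquad
\rad(x_s)\leq\frac{\ell N}{U_{s-1}}\ll\frac{N^{\theta_s}}{Q}.
\end{equation}
It follows from \eqref{eq:x1}--\eqref{eq:xs} that $x_i\gg N$ and $\rad(x_i)\ll x_i^{\theta_i}/Q$, for $1\leq i\leq s$. On taking $\delta=\eta/(3s)$ we may absorb the implied constant for large $N$. This proves Theorem \ref{t:waring}, and with it Theorem \ref{t:order}.

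\section{The $abc$ equation: proof of Theorem \ref{t:abc}}\label{s:abc}

We shall pull back the equation along a Belyi map, a device familiar from the work of Elkies \cite{elkies}. Our maps come from the classical Hermite integrals for the Pad\'e approximants to a binomial function.

We first choose the degrees. Let $\theta_*=\min_i\theta_i$. By Dirichlet's theorem on simultaneous approximation, there exist $k\in\NN$ and $k_1,k_2,k_3\in\ZZ$ with $|k\theta_i-k_i|<\theta_*/4$. Then each $k_i$ is positive and $k_1+k_2+k_3=k$. We put
$$
m_i=2k_i,\qquad D=m_1+m_2+m_3-1,\qquad \alpha_i=m_i-D\theta_i.
$$
Since $\alpha_i=\theta_i+2(k_i-k\theta_i)$, we have
\begin{equation}\label{eq:alpha}
\alpha_1,\alpha_2,\alpha_3>0,\qquad\alpha_1+\alpha_2+\alpha_3=1.
\end{equation}

Let
$$
\Phi(t)=D!\,t^{m_3}(x-t)^{m_2-1}(y+t)^{m_1-1},
$$
which is homogeneous of degree $D-1$ in $t,x,y$. We define
$$
F_1(x,y)=\int_0^x\Phi(t)\rd t,\qquad
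F_2(x,y)=\int_{-y}^0\Phi(t)\rd t,\qquad
F_3(x,y)=\int_{-y}^x\Phi(t)\rd t.
$$
These are binary forms of degree $D$ with integer coefficients, and $F_1+F_2=F_3$. The facts that we need about them are as follows.

\begin{lem}\label{lem:forms}
The forms $F_1,F_2,F_3$ have the following properties:
\begin{enumerate}
\item[(i)] $F_i(x,y)>0$ whenever $x,y>0$;
\item[(ii)] there are forms $P_1,P_2,P_3\in\ZZ[x,y]$, of degrees $m_1-1$, $m_2-1$ and $m_3$, such that
$$
F_1=x^{m_2+m_3}P_1,\qquad F_2=y^{m_1+m_3}P_2,\qquad F_3=(x+y)^{m_1+m_2-1}P_3;
$$
\item[(iii)] the polynomial $P_3(T,1-T)$ has a root in $\ZZ_\ell$ for infinitely many primes $\ell$;
\item[(iv)] $\gcd(F_1(x,y),F_2(x,y))\ll1$ for all coprime $x,y\in\NN$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $m_3$ is even, $\Phi(t)$ is positive for all non-zero $t\in(-y,x)$. This gives (i). For (ii) we substitute $t=x\lambda$, $t=-y\lambda$ and $t=(x+y)\lambda-y$ in the three integrals, respectively. The resulting forms $P_i$ have integer coefficients by Gauss's lemma. In particular, we find that
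$$
P_3(T,1-T)=D!\int_0^1(T+\lambda-1)^{m_3}(1-\lambda)^{m_2-1}\lambda^{m_1-1}\rd\lambda,
$$
which has degree $m_3\geq2$ in $T$. Any irreducible factor of positive degree has a root modulo infinitely many primes $\ell$. The root is simple for all but finitely many of them, and so (iii) follows from Hensel's lemma.

To prove (iv) it suffices to show that $F_1$ and $F_2$ are coprime in $\QQ[x,y]$, for then the greatest common divisor divides their non-zero resultant. Let $H$ be their highest common factor, of degree $h$ say, and note that $H\mid F_3$. Write
$$
H=x^{e_1}y^{e_2}(x+y)^{e_3}H_0,
$$
with $H_0$ coprime to $xy(x+y)$. By (ii) there are forms $P_1',P_2',P_3'$ such that
$$
P_1=y^{e_2}(x+y)^{e_3}H_0P_1',\qquad
P_2=x^{e_1}(x+y)^{e_3}H_0P_2',\qquad
P_3=x^{e_1}y^{e_2}H_0P_3'.
$$
The degrees of the $P_i$ add up to $D-1$, and so those of the $P_i'$ add up to at most $D-1-2h$. In particular $h<D$. Every zero of $F_1F_2F_3/H^3$ in $\PP^1(\CC)$ is a zero of $xy(x+y)P_1'P_2'P_3'$. Hence there are at most $D+2-2h$ distinct zeros.

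On the other hand, the Mason--Stothers theorem \cite{stothers} states that if $f_1,f_2$ are coprime binary forms over $\CC$ of the same degree $d\geq1$, then $f_1f_2(f_1+f_2)$ has at least $d+2$ distinct zeros in $\PP^1(\CC)$. Applying this to $F_1/H$ and $F_2/H$, we deduce that $D-h+2\leq D+2-2h$. Thus $h=0$, as required.
\end{proof}

We are now ready to construct the triples. Let $S$ and $\eta$ be given by Theorem \ref{t:dense} with $\tau=\alpha_1$. By Lemma \ref{lem:forms}(iii) we can fix distinct primes $\ell_1,\ell_2,\ell_3\notin S$, together with $\rho\in\ZZ_{\ell_3}$ such that $P_3(\rho,1-\rho)=0$. Put $\Lambda=\max_{0\leq t\leq1}F_3(t,1-t)$. Given a large number $B$, let $n$ be the largest power of $\ell_1$ with $\Lambda n^D\leq B$. Then $n^D\asymp B$. We set
$$
Q=\cL(B)^{\eta/6}.
$$
For $i=2,3$, let $u_i$ be the least power of $\ell_i$ with $u_i\geq Qn^{\alpha_i}$. Put $q=\ell_1u_2u_3$ and choose $a\in\ZZ$ such that
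\begin{equation}\label{eq:crt}
a\equiv1\bmod\ell_1,\qquad a\equiv n\bmod u_2,\qquad a\equiv\rho n\bmod u_3.
\end{equation}

We wish to apply Corollary \ref{cor:ap} with $V=Qn^{\alpha_1}$ and $X=n/2$. By \eqref{eq:alpha} we have $q\asymp Q^2n^{1-\alpha_1}$. Since $a$ is coprime to $u_2$, it follows that $n^{\alpha_2}\leq q_0\leq q\leq n$ for large $B$. Hence $\cL(q_0)\asymp\cL(B)$ and $V\geq q^\tau$. Moreover
$$
Vq\asymp Q^3n=\cL(B)^{\eta/2}n,
$$
so that \eqref{eq:hyp} holds. We obtain an integer $x\equiv a\bmod q$ with
\begin{equation}\label{eq:x}
\frac n{64}\leq x\leq\frac n2,\qquad\rad(x)\ll\frac{n^{1-\alpha_1}}{Q}.
\end{equation}

Put $y=n-x$. The first congruence in \eqref{eq:crt} shows that $\gcd(x,y)=\gcd(x,n)=1$. The second shows that $u_2\mid y$, whence
\begin{equation}\label{eq:y}
\rad(y)\leq\frac{\ell_2\,y}{u_2}\ll\frac{n^{1-\alpha_2}}{Q}.
\end{equation}
The third gives
$$
P_3(x,y)\equiv n^{m_3}P_3(\rho,1-\rho)\equiv0\bmod u_3.
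$$
As $P_3(x,y)$ is positive, by parts (i) and (ii) of Lemma \ref{lem:forms}, we deduce that
\begin{equation}\label{eq:P3}
\rad(P_3(x,y))\leq\frac{\ell_3P_3(x,y)}{u_3}\ll\frac{n^{m_3-\alpha_3}}{Q}.
\end{equation}
We also have $\rad(x+y)=\ell_1$, and $0<P_i(x,y)\ll n^{m_i-1}$ for $i=1,2$. On inserting these facts and \eqref{eq:x}--\eqref{eq:P3} into the factorisations of Lemma \ref{lem:forms}(ii), we find that
$$
\rad(F_i(x,y))\ll\frac{n^{m_i-\alpha_i}}{Q}=\frac{n^{D\theta_i}}{Q}\ll\frac{B^{\theta_i}}{Q}
\qquad(1\leq i\leq3).
$$

The functions $F_i(t,1-t)$ are continuous and positive for $\frac1{64}\leq t\leq\frac12$. Our choice of $n$ therefore ensures that $B\ll F_i(x,y)\leq B$. Finally, we put
$$
x_i=\frac{F_i(x,y)}{\gcd(F_1(x,y),F_2(x,y))}\qquad(1\leq i\leq3).
$$
These are coprime positive integers with $x_1+x_2=x_3$. By Lemma \ref{lem:forms}(iv) they satisfy $B\ll x_i\leq B$, and hence $\rad(x_i)\ll x_i^{\theta_i}/Q$. Theorem \ref{t:abc} now follows for large $B$, with $\delta=\eta/7$.

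\end{document}
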